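\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tl}{\mathcal{T}^{\mathrm{loc}}}
\newcommand{\oU}{\overline{U}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{HM}{Assumption (HM)}
\newtheorem*{HP}{Assumption (HP)}
\numberwithin{equation}{section}

\title{Travelling pulses for FitzHugh-Nagumo lattices and cables with disordered coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that FitzHugh-Nagumo systems with slow recovery carry nonlinearly stable pulses in one-dimensional media that have no translation symmetry and are far from homogeneous. Lattices and continuous cables are treated together. Apart from uniform bounds, the capacitance, conductance and channel density are subject to one condition: the scalar Nagumo equation has no pinned front in the medium or in any limit of its translates. The kinetic parameters may vary in a small range that is independent of the recovery rate. For cables this yields pulses up to the exact contrast at which pinning becomes possible. The pulse is locally unique and attracts a neighbourhood whose size is independent of the recovery rate. It has a deterministic speed in ergodic media, and on i.i.d.\ lattices its arrival times obey a central limit theorem.

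In this setting there is neither a travelling wave equation nor an eigenvalue problem. We work with the evolution itself and combine contraction estimates at the two interfaces with a slow restoring force on the duration of the pulse.
\end{abstract}

\section{Introduction}

This paper is concerned with the FitzHugh-Nagumo system
\begin{equation}\label{eq:fhn}
\begin{array}{rcl}
m(x)\,u_t&=&\Delta_k u+q(x)\big[g(u;a(x))-w\big],\\[0.1cm]
w_t&=&\rho\, r(x)\big[u-\gamma(x)w\big],
\end{array}
\end{equation}
in which $g(u;a)=u(1-u)(u-a)$ and $0<\rho\ll1$. The position $x$ ranges over the lattice $\X=\Z$ or the cable $\X=\R$, and correspondingly
\[
[\Delta_ku]_j=k_j(u_{j+1}-u_j)+k_{j-1}(u_{j-1}-u_j)\qquad\text{or}\qquad \Delta_ku=(ku_x)_x .
\]
The capacitance $m$, the conductance $k$ and the channel density $q$ need not be periodic, nearly constant, or slowly or rapidly varying. The kinetic coefficients $(a,r,\gamma)$ vary freely in a small range that does not depend on $\rho$. We show that \eqref{eq:fhn} has a stable travelling pulse whenever the medium cannot pin the fronts of the scalar Nagumo equation.

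\paragraph{Signal propagation}
The system \eqref{eq:fhn} is a standard model for the conduction of action potentials along nerve fibres. For the homogeneous cable, fast pulses were constructed by Carpenter and Hastings \cite{Car,Has}, and Jones and Yanagida \cite{Jon,Yan} proved that they are stable. Hupkes and Sandstede \cite{HS1,HS2} obtained the corresponding results on the homogeneous lattice. There one has to assume that the Nagumo front moves, since weak coupling can pin it \cite{Kee}.

Real fibres are not uniform, and heterogeneity can stop a signal altogether \cite{Pau,CP}. The results on successful propagation in heterogeneous FitzHugh-Nagumo systems that we have found in the literature all start from a homogeneous limit. They concern rapidly oscillating periodic coefficients \cite{MSU,GR}, cylinders of nearly constant radius \cite{TBS}, and the two-periodic lattices of Schouten-Straatman and Hupkes \cite{SH}. The last paper is our starting point. It covers $k=1$ and $m_j=q_j=1/d_j$, where $d_j$ alternates between $1$ and a very large value. Its authors point to the lack of a comparison principle as the reason for this restriction.

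\paragraph{Disorder}
Much more is known for scalar equations. Bistable fronts on periodic lattices were studied in \cite{CGW}. In media without any symmetry, travelling waves are replaced by transition waves \cite{BH}. These are entire solutions that approach their limiting states uniformly away from a moving interface. For ignition and bistable equations, the existence, uniqueness and stability of such fronts were established in \cite{NR,MNRR,Zla}, and their random fluctuations were analyzed in \cite{Nol}. All of this rests on the comparison principle.

Our aim is to obtain such a theory for the nerve pulse. We are not aware of an earlier construction of a stable pulse for \eqref{eq:fhn} in non-periodic media with large heterogeneity. We stress that only $(m,k,q)$ may have large variations here. In particular, our results do not contain those of \cite{SH}, where the kinetic parameters of the odd and even sites may be far apart.

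\paragraph{The singular pulse}
In the limit $\rho\downarrow0$ a pulse consists of a front, an excited plateau, a back and a recovery tail. The front is a transition front $\phi$ of the Nagumo equation. For constant kinetics the plateau and the tail solve an ODE that does not involve $(m,k,q)$. The point symmetry of the cubic shows that $u_*-\phi$, for a suitable constant $u_*$, is a back at a specific level $w=w_*$. This back crosses every part of the medium in the same time as the front did. The speed and the length of the singular pulse may therefore fluctuate strongly, but its duration is the same at every site.

\paragraph{Contraction}
The difficulty is that the singular pulse has a residual of order at least $\rho$, while perturbations of its duration relax at a rate that is only of order $\rho$. In homogeneous media this rate is an eigenvalue, whose sign is the main issue in \cite{Jon,Yan,HS2,CRS}. We proceed in two stages.

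First we show that solutions which start near the singular pulse stay near it forever, uniformly in $\rho$. This is possible because, to leading order, errors only pass from the front to the plateau, then to the back and then to the tail. We then linearize around these true solutions, so that there is no residual and the time derivative is an exact neutral mode. At each interface the scalar linearization contracts onto a single direction, by a version of the squeezing arguments in \cite{FM,Chen}. An early back meets a smaller value of $w$ and is therefore slowed down. Over a time window of length $L$ this effect has size $\rho L$, while the competing terms are bounded by $C\rho$ with $C$ independent of $L$. This takes the place of the eigenvalue computation. As in \cite{GLS}, decay in an exponentially weighted norm is finally upgraded by using the stability of the rest state.

\paragraph{Overview}
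The main results are formulated in \S\ref{sec:mr}. The Nagumo front and the rest state are analyzed in \S\ref{sec:lim}. The two stages above are carried out in \S\ref{sec:trap} and \S\ref{sec:lin}. We construct the pulse and prove its stability in \S\ref{sec:ex}, and study its speed in \S\ref{sec:speed}.

\section{Main Results}\label{sec:mr}

We fix $0<a_0<\frac12$ and abbreviate $g(u)=g(u;a_0)$. With $u_*=\frac23(1+a_0)$ and $w_*=g(u_*)>0$ we have
\begin{equation}\label{eq:sym}
g(u_*-u)=w_*-g(u).
\end{equation}
We also fix $\gamma_0>0$ with $\kappa:=u_*-\gamma_0w_*>0$. This includes the usual range $\gamma_0<4(1-a_0)^{-2}$. Our results are uniform over families of media of the following type.

\begin{HM}
The set $\Omega$ of triplets $(m,k,q)$ is invariant under translations of $\X$ and closed under locally uniform convergence. There is a $\Lambda\ge1$ so that $\Lambda^{-1}\le m,k,q\le\Lambda$ for all its members. If $\X=\R$, the first two weak derivatives of these functions are also bounded by $\Lambda$.
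\end{HM}

For a single medium one takes $\Omega$ to be the closure of its translates. Setting $w=0$ and $a=a_0$ in the first line of \eqref{eq:fhn} gives the Nagumo equation
\begin{equation}\label{eq:nag}
m\,u_t=\Delta_ku+q\,g(u).
\end{equation}
A \emph{pinned front} is a non-increasing equilibrium $p$ of \eqref{eq:nag} with $p(-\infty)=1$ and $p(+\infty)=0$.

\begin{HP}
No triplet in $\Omega$ admits a pinned front.
\end{HP}

This stationary condition is exactly what is needed for the leading edge of the pulse to exist at $\rho=0$.

\begin{proposition}[See \S\ref{sec:lim}]\label{prop:front}
Assume (HM). Then (HP) holds if and only if there is a $K\ge1$ with the following property. For each triplet in $\Omega$ there are a solution $\phi:\R\times\X\to[0,1]$ of \eqref{eq:nag} with $\phi_t\ge0$, and a function $T\in C^2(\R)$ with $K^{-1}\le T'\le K$ and $|T''|\le K$, so that
\begin{equation}\label{eq:front}
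\phi(t,x)\le\tfrac18a_0\ \text{ for }t\le T(x)-K,\qquad \phi(t,x)\ge1-\tfrac18a_0\ \text{ for }t\ge T(x)+K .
\end{equation}
\end{proposition}

The slow parts of the pulse are the solutions $U_\pm(s)=(u_\pm,w_\pm)(s)$ of
\[
w=g(u),\qquad \frac{dw}{ds}=u-\gamma_0w,\qquad U_+(0)=(1,0),\qquad U_-(0)=(u_*-1,w_*).
\]
Note that $g'\le-a_0$ outside $(0,u_*)$. Since $\kappa>0$, the orbit $U_+$ passes through $(u_*,w_*)$ at a time $s_*>0$, with $w_+'(s_*)=\kappa$. In addition, $u_-\le0$ and $|U_-(s)|\le Ce^{-\gamma_0s}$ for $s\ge0$. The function
\[
U_{\rm sl}(s)=\begin{cases}0,&s\le0,\\ U_+(s)-(1,0),&0\le s\le s_*,\\ U_-(s-s_*),&s\ge s_*\end{cases}
\]
is Lipschitz continuous. Given a front phase $\theta$ and a back phase $\sigma<\theta$, we define the singular pulse $\oU=(\overline u,\overline w)$ and its excess duration $\lambda$ by
\[
\oU(\theta,\sigma)(x)=\big(\phi(\theta,x)-\phi(\sigma,x),\,0\big)+U_{\rm sl}\big(\rho(\theta-T(x))\big),\qquad \lambda=\rho(\theta-\sigma)-s_* .
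\]

Our phase space consists of the bounded, uniformly continuous functions $U=(u,w):\X\to\R^2$. We write $\T_\delta(\theta)$ for the set of $U$ that satisfy $\|U-\oU(\theta,\sigma)\|_\infty\le\delta$ for some $\sigma$ with $|\lambda|\le\delta$, and $\T_\delta=\bigcup_\theta\T_\delta(\theta)$. An \emph{$\eps$-medium} is a collection $\omega=(m,k,q,a,r,\gamma)$ of uniformly continuous functions with
\[
(m,k,q)\in\Omega,\qquad |a-a_0|+|r-1|+|\gamma-\gamma_0|\le\eps .
\]

\begin{theorem}[See \S\ref{sec:ex}]\label{thm:ex}
Assume (HM) and (HP). There are positive constants $\delta_*$, $\mu$ and $C$, and for each $0<\delta\le\delta_*$ an $\eps>0$, so that the following holds for every $\eps$-medium and every $0<\rho\le\eps$.
\begin{itemize}
\item[(i)] There are a solution $P$ of \eqref{eq:fhn} and a Lipschitz function $\theta$ with $|\theta'-1|\le\delta$, both defined for all $t\in\R$, for which
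\begin{equation}\label{eq:pulse}
P(t)\in\T_\delta(\theta(t)),\qquad |P(t,x)|\le Ce^{-\mu\rho|\theta(t)-T(x)|}.
\end{equation}
\item[(ii)] Every solution that lies in $\T_{\delta_*}$ for all $t\in\R$ is a time translate of $P$.
\end{itemize}
\end{theorem}

Every site is hence excited once, for a time $(s_*+O(\delta))/\rho$, and then returns to rest. The second result provides a basin of attraction whose size does not depend on $\rho$. The perturbations need not decay in space.

\begin{theorem}[See \S\ref{sec:ex}]\label{thm:stab}
In the setting of Theorem \ref{thm:ex} there is a constant $C_\rho$, independent of the medium, with the following property. If $U$ solves \eqref{eq:fhn} and $d:=\|U(0)-P(t_0)\|_\infty\le\delta_*$ for some $t_0\in\R$, then there is a shift $|\alpha|\le C_\rho d$ so that
\[
\|U(t)-P(t_0+t+\alpha)\|_\infty\le C_\rho e^{-\mu\rho t}d\qquad\text{for all }t\ge0 .
\]
\end{theorem}

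The \emph{firing time} $t_{\rm f}(x)$ is the first time at which the $u$-component of $P(\cdot,x)$ equals $\frac12$. We normalize $P$ by $t_{\rm f}(0)=0$.

\begin{theorem}[See \S\ref{sec:speed}]\label{thm:speed}
Consider the setting of Theorem \ref{thm:ex}, with $\eps$ sufficiently small.
\begin{itemize}
\item[(i)] If $\omega$ has period $N$, then $P(t+N/c,x+N)=P(t,x)$ for some $c>0$.
\item[(ii)] If $\omega$ is almost periodic, then $x/t_{\rm f}(x)\to c>0$ as $|x|\to\infty$. If $\omega$ is a random $\eps$-medium that is stationary and ergodic under integer shifts, then this holds almost surely with a deterministic $c$.
\item[(iii)] If $\X=\Z$ and the vectors $\omega(j)$ are i.i.d., then $n^{-1/2}(t_{\rm f}(n)-n/c)$ converges in law to a centred Gaussian as $n\to\infty$. Its variance is positive, unless $t_{\rm f}(n)-n/c$ is bounded for every medium in the support of the law of $\omega$.
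\end{itemize}
\end{theorem}

Finally, we give explicit conditions for (HP). For $a_0=0.1$ the first one allows $kq$ to vary by a factor $422$. Each of them holds for any given bounds on $k$ and $q$ once $a_0$ is small.

\begin{corollary}\label{cor:explicit}
Let $(m,k,q)$ satisfy the bounds in (HM). Write $k_\pm$ and $q_\pm$ for the suprema and infima of $k$ and $q$. Then Theorems \ref{thm:ex}--\ref{thm:speed} apply to the closure of its translates, provided that
\begin{align}
\frac{\sup kq}{\inf kq}&<\frac{(1-a_0)^3(1+a_0)}{a_0^3(2-a_0)}&&\text{if }\X=\R,\label{eq:cable}\\
q_+a_0^2+\sqrt{k_+q_+a_0^3}&\le\tfrac1{10}\min\big\{k_-,\sqrt{k_-q_-}\big\}&&\text{if }\X=\Z.\label{eq:lattice}
\end{align}
With any larger constant on its right-hand side, \eqref{eq:cable} no longer implies (HP).
\end{corollary}

\begin{proof}
Both conditions pass to limits of translates. Suppose that $p$ is a pinned front. Its \emph{flux} $F=-kp'$, or $F_j=k_j(p_j-p_{j+1})$, is non-negative, vanishes at $\pm\infty$ and satisfies
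\begin{equation}\label{eq:flux}
F'=q\,g(p),\qquad\text{or}\qquad F_j-F_{j-1}=q_jg(p_j).
\end{equation}
On the cable, multiplication by $F$ gives $\int kq\,g(p)|p'|\,dx=0$. This contradicts \eqref{eq:cable}, whose right-hand side equals $\int_{a_0}^1g\big/\int_0^{a_0}|g|$. Conversely, any larger ratio is attained by a smooth $h>0$ on $[0,1]$ with $\int_0^1hg=0$. The standing front of $p''+h(p)g(p)=0$ is then a pinned front for $k=1$ and $q=h(p)$.

On the lattice, $F$ is maximal at the index $n$ with $p_n>a_0\ge p_{n+1}$. With $b_0=q_+a_0^2/4$ we have $F_{n+i}\ge F_n-ib_0$, so that
\[
k_+a_0\ge\sum_{i\ge1}(F_n-ib_0)_+\ge\frac{(F_n-b_0)_+^2}{2b_0}.
\]
Hence $F_n$ is at most the left-hand side of \eqref{eq:lattice}, and $p_j-p_{j+1}\le0.1$ for all $j$. Now \eqref{eq:lattice} forces $a_0<0.22$, and $g$ increases on $[a_0,\frac23]$. Summing $F_j^2-F_{j-1}^2\ge q_jg(p_j)F_j$ over $j\le n$ therefore yields
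\[
F_n^2\ge k_-q_-\sum_{j\le n}g(p_j)(p_j-p_{j+1})\ge k_-q_-\int_{0.22}^{0.56}g(u;0.22)\,du>0.013\,k_-q_- ,
\]
which contradicts \eqref{eq:lattice}.
\end{proof}

\section{The limiting system}\label{sec:lim}

In this section we study the Nagumo front and the rest state separately. We write $A=m^{-1}\Delta_k$ and $b=q/m$, so that the first line of \eqref{eq:fhn} reads $u_t=Au+b[g(u;a)-w]$. Constants called $C$ depend only on $(\Omega,a_0,\gamma_0)$, and letter subscripts indicate further dependence.

We use the following standard facts. They are elementary for $\X=\Z$; see \cite{Hen,Lie,Lun} for $\X=\R$.
\begin{itemize}
\item[(A1)] The comparison principle holds for $v_t=Av+\beta v$ with bounded $\beta(t,x)$, and for cooperative systems formed by this equation and an ODE. It applies to functions of at most exponential growth, and on subregions of space-time. On the lattice the lateral boundary includes the adjacent sites.
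\item[(A2)] (Harnack inequality.) If $v\ge0$ solves $v_t=Av+\beta v$ on $[t_0-1,t]\times[y-R-1,y+R+1]$, then $v(t,x)\ge v(t_0,y)/C_R$ for $1\le t-t_0\le R$ and $|x-y|\le R$. The constant also depends on $\|\beta\|_\infty$.
\item[(A3)] Solutions of \eqref{eq:fhn} or \eqref{eq:nag} that are bounded by $3$ for $t\ge0$ have uniformly bounded time derivatives up to order three for $t\ge1$. We combine this with the interpolation bounds $|f'|\le C\|f\|_\infty^{1/2}$ and $|f''|\le C\|f\|_\infty^{1/3}$, valid for $f$ in a bounded subset of $C^3[0,1]$.
\item[(A4)] Write $\xi=t-T(x)$, with $T$ as in Proposition \ref{prop:front}. Then $|A[f(\xi)]|$ is at most $C$ times the supremum of $|f'|+|f''|$ on $[\xi-K,\xi+K]$.
\end{itemize}

We set $\nu=a_0/(8\Lambda^2)$. For small $\eps$ we then have
\begin{equation}\label{eq:stable}
b\,g_u(u;a)\le-2\nu\qquad\text{for }u\in\mathcal S:=[-3,\tfrac18a_0]\cup[u_*-\tfrac18a_0,3].
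\end{equation}
Once $K$ is known, (A4) allows us to fix $\eta>0$ so that
\begin{equation}\label{eq:weight}
|E_t|+|AE|\le\nu E\qquad\text{for }E=e^{\eta'\xi}\text{ and }|\eta'|\le9\eta .
\end{equation}
For a positive weight $E$ we write $\|v\|_E=\sup_x|v|/E$, where $v$ and $E$ are evaluated at the same time. The next two results concern any pair $(\phi,T)$ as in Proposition \ref{prop:front}.

\begin{proposition}\label{prop:phi}
\begin{itemize}
\item[(i)] We have $|\phi-\mathbf 1_{\xi>0}|+\phi_t+|\phi_{tt}|\le Ce^{-3\eta|\xi|}$.
\item[(ii)] We have $\phi_t\ge1/C_R$ for $|\xi|\le R$.
\item[(iii)] There is a $\delta_1>0$ with the following property. If a solution $0\le u\le1$ of \eqref{eq:nag} has $\phi(\theta)-\delta_1\le u(0)\le\phi(\theta+H)+\delta_1$ for some $\theta\in\R$ and $H>0$, then $\|u(t)-\phi(t+\alpha)\|_\infty\le C_He^{-t/C_H}$ for some $\alpha\in\R$.
\end{itemize}
\end{proposition}

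It is essential that the constant $C$ in the following result does not depend on $L$.

\begin{proposition}\label{prop:step}
Fix $R\ge K$ and $\overline\beta>0$. There are $C,\nu_1>0$, and for each $L\ge1$ a $\delta_L>0$, so that the following holds. Let $E$ be one of $e^{\eta\xi}$, $e^{2\eta\xi}$ and $\cosh\eta\xi$. Suppose that $v_t=Av+\beta v+f$ on $[t_0,t_1]$ with $t_1=t_0+L$, where
\[
|\beta|\le\overline\beta,\qquad \beta\le-2\nu\ \text{ for }|\xi|\ge R,\qquad |\beta-bg'(\phi)|\le\delta_L\ \text{ for }|\xi|\le\delta_L^{-1}.
\]
\begin{itemize}
\item[(i)] We have $\|v(t)\|_E\le C\|v(t_0)\|_E+C\int_{t_0}^t\|f(s)\|_E\,ds$.
\item[(ii)] Let $\ell$ be the value of $v/\phi_t$ at time $t_1$ and at any point with $|\xi|\le R$. Then
\[
\|v(t_1)-\ell\phi_t(t_1)\|_E\le Ce^{-\nu_1L}\|v(t_0)\|_E+C\int_{t_0}^{t_1}e^{-\nu_1(t_1-s)}\|f(s)\|_E\,ds .
\]
\item[(iii)] If $v(t_0)=0$ and $f=b$, then $L/C\le v(t_1)\le CL$ for $|\xi|\le R$.
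\end{itemize}
\end{proposition}

Our third tool is a $\rho$-uniform estimate for the linearization at rest,
\begin{equation}\label{eq:rest}
v_t=Av-b(av+z)+f,\qquad z_t=\rho r(v-\gamma z).
\end{equation}

\begin{proposition}\label{prop:rest}
Set $\mu_0=\gamma_0/4$ and let $\eps$ and $\rho$ be small. Consider a weight $E$ on $[0,t_1]\times\X$ of at most exponential growth, with $\inf E>0$, $|AE|\le\nu E$ and $E(t')\le e^{\mu_0\rho(t-t')}E(t)$ for $t'\le t$. Then bounded solutions $V=(v,z)$ of \eqref{eq:rest} satisfy
\[
\sup_{t\le t_1}\|V(t)\|_E\le C\|V(0)\|_E+C\sup_{t\le t_1}\|f(t)\|_E .
\]
\end{proposition}

\subsection{Construction of the front}

For the cable with $m=k=1$ and under \eqref{eq:cable}, the existence of $\phi$ is known \cite{NR,Zla}. We borrow from \cite{Zla} the observation that the level $a_0$ is crossed only once. Call a function $p$ \emph{single-crossing} if there are no $x<y$ with $p(x)<a_0<p(y)$. This property is preserved under pointwise limits.

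\begin{lemma}\label{lem:class}
Assume (HM) and (HP), and let $0\le p\le1$ be continuous and single-crossing. If $p$ is an equilibrium of \eqref{eq:nag}, then it is constant. If $p=1$ for $x\le x_0$ and $p$ is an equilibrium for $x>x_0$, then $p\equiv1$.
\end{lemma}

\begin{proof}
In both cases \eqref{eq:flux} shows that the flux first increases and then decreases. Its limits at $\pm\infty$ vanish because $p$ is bounded. Hence $p$ is non-increasing, and its limits are zeros of $g$. If $p-a_0$ does not change sign, then the flux is monotone and $p$ is constant. Otherwise $p$ connects $1$ to $0$, which in the first case contradicts (HP).

In the second case such a $p$ is a supersolution. Since $\int_0^1g>0$, the energy $\int\big(\frac12k|\nabla u|^2-q\int_0^ug\big)$, or the corresponding sum, has a negative minimum among functions supported in a long interval to the left of $x_0$. A minimizer $\underline u$ is a subsolution with $0\le\underline u\le p$ and $\max\underline u>a_0$. The solution $u$ with $u(0)=p$ therefore decreases to a non-constant equilibrium. If $u(t,y)>a_0$, then the same holds at earlier times, and comparison with $a_0$ gives $u(t)\ge a_0$ to the left of $y$. The equilibrium is thus single-crossing, which contradicts the first case.
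\end{proof}

Let $u^n$ solve \eqref{eq:nag} for $x>-n$, with initial value $0$ and with $u^n=1$ for $x\le-n$. It increases in time. If $u^n(t,x)\le a_0$, then comparison gives $u^n(t)\le a_0$ to the right of $x$. So $u^n(t)$ is single-crossing, and $u^n(t,x)\to1$ as $t\to\infty$ by Lemma \ref{lem:class}.

\begin{lemma}\label{lem:transit}
Assume (HM) and (HP). For $0<\delta<\frac12$, the time that $u^n(\cdot,x)$ spends in $[\delta,1-\delta]$ is at most $C_\delta$, for all triplets in $\Omega$, all $n$ and all $x\ge-n+1$.
\end{lemma}

\begin{proof}
Suppose not, and translate the offending points to $x=0$. We obtain solutions $u_i$ and intervals of diverging length, centred at times $t_i$, on which $u_i(\cdot,0)$ lies in $[\delta,1-\delta]$ and has oscillation tending to zero. Along a subsequence the media converge, and $u_i(t_i+\cdot)$ converges to an entire solution on $\X$ or on a half-line. The limit has $u_t\ge0$ and $u_t(\cdot,0)=0$, so it is an equilibrium by (A2). By Lemma \ref{lem:class} it is the constant $a_0$ on $\X$.

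Choose $t_i'<t_i$ with $u_i(t_i',0)=a_0/2$. A subsequence of $u_i(t_i'+\cdot)$ converges on $[0,1]\times\X$ to a solution with $0\le u\le a_0$, $u_t\ge0$ and $u(0,0)=a_0/2$. Then $\Delta_ku\ge-qg(u)\ge0$. A bounded function with monotone flux is constant, so $g(u)\equiv0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:front}]
Assume (HP) and define $T^n(x)$ by $u^n(T^n(x),x)=\frac12$. The time $t_0$ with $u^n(t_0,x)=a_0/8$ satisfies $t_0\ge T^n(x)-C$. For a small $c>0$, the function $\frac18a_0e^{-c(y-x)}$ is a supersolution on $y>x$ by \eqref{eq:stable}. It bounds $u^n$ there up to time $t_0$, and afterwards $u^n(t,y)\le e^{C(t-t_0)-c(y-x)}$. Hence
\[
T^n(y)-T^n(x)\ge(y-x)/C-C\qquad\text{for }y>x\ge-n+1 .
\]
For $x\ge-n+C$ and $|x-y|\le1$, (A2) gives $u^n(T^n(x)+1,y)\ge1/C$. Lemma \ref{lem:transit} then gives $T^n(y)\le T^n(x)+C$.

Along a subsequence, $u^n(T^n(0)+\cdot)$ converges to an entire solution $\phi$, and $T^n-T^n(0)$ converges on $\Z$. For a large fixed $N$, the increments of this limit along $N\Z$ lie in $[1,CN]$. We let $T$ be a smooth increasing interpolation of these values. Now \eqref{eq:front} follows from Lemma \ref{lem:transit}.

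Conversely, if $\phi$ exists, then Proposition \ref{prop:phi}(iii) shows that any pinned front converges to a translate of $\phi$, which is absurd.
\end{proof}

\subsection{Squeezing}

\begin{proof}[Proof of Proposition \ref{prop:phi}(i) and (ii)]
Where $\xi\le-K$ we have $\phi_t\le A\phi-2\nu\phi$. Comparing with $Ce^{9\eta\xi}+e^{-\nu(t-t_0)}$ and letting $t_0\to-\infty$ gives $\phi\le Ce^{9\eta\xi}$. Similarly $1-\phi\le Ce^{-9\eta\xi}$, and (i) follows from (A3). Given $(t,x)$ with $|\xi|\le R$, choose $y$ with $K+1\le t-T(y)\le2K+1$. By \eqref{eq:front} we have $\phi_t(t',y)\ge1/(4K)$ for some $|t'-T(y)|\le K$. Applying (A2) to $\phi_t$ gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $p>0$ solve $p_t=Ap+\beta p$ with $p(t_0)=\phi_t(t_0)$. The difference $p-\phi_t$ is forced by $(\beta-bg'(\phi))\phi_t$, whose $E$-norm tends to zero with $\delta_L$. We may hence take $e:=\sup_t\|p-\phi_t\|_E$ as small as we like, depending on $L$. In particular, $p\le CE$ everywhere and $p\ge1/C$ for $|\xi|\le R$.

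Suppose first that $f=0$. By \eqref{eq:weight}, the function $e^{-\nu(t-s)}E+C_1(1-e^{-\nu(t-s)})p$ is a supersolution for large $C_1$. For $t\ge s$ and $h,\delta\ge0$ this gives
\begin{equation}\label{eq:sandwich}
|v-\tau p|\le hp+\delta E\ \text{ at time }s\quad\Longrightarrow\quad|v-\tau p|\le(h+C_1\delta)p+\delta e^{-\nu(t-s)}E\ \text{ at time }t .
\end{equation}
In particular $\|v(t)\|_E\le C_2\|v(s)\|_E$, which yields (i).

Assume now that the left inequality in \eqref{eq:sandwich} holds with $\delta=e_1h$, where $e_1$ is chosen below. Let $v^\pm\ge0$ be the solutions with data $hp+\delta E\pm(v-\tau p)$ at time $s$. Their sum is at least $2hp$. So one of them, say $v^+$, is at least $h/C$ at time $s+1$ at a point with $|\xi|\le R$. Fix $R'$ so that $p\le E/(8C_1)$ for $|\xi|\ge R'$ whenever $e$ is small. By (A2) there is a $\vartheta\in(0,\frac12)$ with $v^+\ge2\vartheta hp$ for $|\xi|\le R'$ at time $s+2$. At that time we therefore have $v^+\ge2\vartheta hp-\vartheta hE/(4C_1)$ everywhere. Using also $v^-\ge0$ and choosing $e_1=\vartheta/(4C_1C_2)$, we find
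\[
|v-(\tau+\vartheta h)p|\le(1-\vartheta)hp+\frac{\vartheta h}{2C_1}E .
\]
By \eqref{eq:sandwich}, after a fixed waiting time we are back in the initial situation with $h$ replaced by $(1-\vartheta/2)h$. Any solution enters this situation after a fixed time, with $h=C_1\|v(s)\|_E$. Iterating gives
\[
\inf_\tau\|v(t)-\tau p(t)\|_E\le Ce^{-\nu_1(t-s)}\|v(s)\|_E ,
\]
with constants that do not depend on $L$.

Duhamel's formula now bounds $\inf_\tau\|v(t_1)-\tau p(t_1)\|_E$ by the right-hand side in (ii). By (i) we may replace $p$ by $\phi_t$ if $e\le e^{-\nu_1L}$. Evaluation at the chosen point shows that $|\tau-\ell|$ obeys the same bound, which proves (ii). For (iii) we take $E=\cosh\eta\xi$. The upper bound follows from (i). Since $Cb\ge\phi_t\ge p-eE$, we also have $Cv(t_1)\ge Lp-C_2LeE$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phi}(iii)]
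This is the nonlinear form of the same argument. For large $C_1$ and $\delta\le\delta_1$, the functions $\phi\big(t+\tau\pm C_1\delta(1-e^{-\nu(t-s)})\big)\pm\delta e^{-\nu(t-s)}$ are super- and subsolutions of \eqref{eq:nag}. An enclosure
\[
\phi(s+\tau)-\delta\le u(s)\le\phi(s+\tau+h)+\delta
\]
hence persists at later times $t$, with $(\tau,h,\delta)$ replaced by $(\tau-C_1\delta,\,h+2C_1\delta,\,\delta e^{-\nu(t-s)})$. After a fixed time we may thus assume that $h\le H+2C_1\delta_1$ and $\delta=e_1h$.

On $[s,s+2]$, the solutions $u^\pm$ that start from the two bounds enclose the two fronts and stay within $C\delta$ of them. By (ii) we have $u^+-u^-\ge h/C_H$ at time $s+1$ at a point with $|s+\tau-T|\le K$. Suppose that $u-u^-$ accounts for at least half of this; the other case is symmetric. By (A2), at time $s+2$ we have $u-u^-\ge\vartheta h\|\phi_t\|_\infty$ for $|s+\tau-T|\le R'$, with a small $\vartheta=\vartheta(H,R')>0$. Therefore
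\[
u(s+2)\ge\phi(s+2+\tau+\vartheta h)-C\vartheta he^{-3\eta R'}-C\delta .
\]
We fix $R'$ and then $e_1$ so that the last two terms add up to at most $\vartheta h/(4C_1)$. After a fixed time the enclosure is restored with $(1-\vartheta/2)h$ in place of $h$, while $\tau$ has moved by $O(h)$. Iteration completes the proof.
\end{proof}

\subsection{The rest state}

\begin{proof}[Proof of Proposition \ref{prop:rest}]
We freeze the weight at one time. The positive semigroup $Q_\tau=e^{\tau(b^{-1}A-a_0)}$ satisfies $\|Q_\tau\|_E\le e^{-a_0\tau/2}$. So $\mathcal G=(a_0-b^{-1}A)^{-1}=\int_0^\infty Q_\tau\,d\tau$ is bounded. Inserting $\mathcal G^n=\int_0^\infty\frac{\tau^{n-1}}{(n-1)!}Q_\tau\,d\tau$ into the exponential series gives
\[
e^{-s\mathcal G}=I-s\int_0^\infty\frac{J_1(2\sqrt{s\tau})}{\sqrt{s\tau}}\,Q_\tau\,d\tau .
\]
The Bessel function satisfies $|J_1(y)|\le y/2$, so that $\|e^{-s(\mathcal G+\gamma_0)}\|_E\le Ce^{-2\mu_0s}$. We also have $\|e^{t(A-a_0b)}\|_E\le e^{-\nu t}$.

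In terms of $y=v+\mathcal Gz$, the system \eqref{eq:rest} becomes
\[
y_t=(A-a_0b)y+f+f_1+\mathcal Gz_t,\qquad z_t=\rho\big[-(\mathcal G+\gamma_0)z+y+f_2\big],
\]
with $|f_1|+|f_2|\le C\eps|V|$. Write $[\,\cdot\,]$ for $\sup_{t\le t_1}\|\cdot\|_E$. We apply Duhamel's formula at time $t$ with the weight $E(t)$, and use the condition on $E(t')$ to obtain
\[
[y]\le C\|V(0)\|_E+C[f]+C(\eps+\rho)\big([y]+[z]\big),\qquad [z]\le C\|V(0)\|_E+C[y]+C\eps[z].
\]
The result follows for small $\eps$ and $\rho$.
\end{proof}

\section{Trapping near the singular pulse}\label{sec:trap}

From now on we assume (HM) and (HP). In this section we show that the family $\oU(\theta,\sigma)$ with $\lambda\approx0$ is stable in the sense of Lyapunov, uniformly in $\rho$. We use the coordinates and weights
\[
\xi_{\rm f}=\theta-T(x),\quad\xi_{\rm b}=\sigma-T(x),\qquad E_{\rm f}=e^{\eta\xi_{\rm f}},\quad E_{\rm b}=e^{\eta\xi_{\rm b}},\quad E_{\rm c}=\cosh\eta\xi_{\rm b}.
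\]
Note that $\rho(\xi_{\rm f}-\xi_{\rm b})=s_*+\lambda$. For $|\lambda|\le s_*/2$, Proposition \ref{prop:phi}(i) and the Lipschitz continuity of $U_{\rm sl}$ give
\begin{equation}\label{eq:inner}
|\oU-(\phi(\theta),0)|\le C\rho E_{\rm f}^2,\qquad|\oU-(u_*-\phi(\sigma),w_*)|\le C|\lambda|+C\rho E_{\rm c}.
\end{equation}
We fix $R\ge K$ so that all numbers within $a_0/16$ of $\overline u$ lie in $\mathcal S$ whenever $|\xi_{\rm f}|,|\xi_{\rm b}|\ge R-1$. The sets $\Tl_\delta(\theta)$ and $\Tl_\delta$ are defined like $\T_\delta(\theta)$ and $\T_\delta$, but with the stronger requirement $|U-\oU|\le\delta\min\{1,E_{\rm f}^2\}$.

\begin{proposition}\label{prop:trap}
For each $\delta>0$ there is an $\eps\in(0,\delta]$ so that the following holds in every $\eps$-medium and for all $0<\rho\le\eps$. Let $U$ and $U^0$ solve \eqref{eq:fhn}, with $\|U^0(0)\|_\infty\le\eps$ and $U(0)-U^0(0)\in\Tl_\eps(\theta_0)$. Then there are Lipschitz phases $\theta(t)$ and $\sigma(t)$ with $\theta(0)=\theta_0$, for which we have, for all $t\ge0$,
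\begin{gather}
|\theta'-1|+|\sigma'-1|+|\lambda|\le\delta,\qquad|U-U^0-\oU(\theta,\sigma)|\le\delta\min\{1,E_{\rm f}^2\},\label{eq:trap}\\
\|U^0(t)\|_\infty\le C\eps e^{-\mu_0\rho t},\qquad|U|\le C\eps e^{-\mu_0\rho t}+Ce^{-\mu_0\rho\xi_{\rm b}/2}.\label{eq:tail}
\end{gather}
\end{proposition}

The bound on $U^0$ follows from Proposition \ref{prop:rest} with $E=e^{-\mu_0\rho t}$, because the forcing is quadratic.

For the other bounds we fix a large step length $L$, and then a small $\delta_0\le a_0/16$ that depends on $L$. We let both phases increase with unit speed on each step $[nL,(n+1)L)$. At the end of the step they jump by amounts that are specified below. We write $\lambda_n$ for the value of $\lambda$ on this step. Spreading each jump evenly over the following step produces what we call the continuous phases.

Suppose that on an interval $[0,t_1)$ we have
\begin{equation}\label{eq:boot}
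\|U-\oU(\theta,\sigma)\|_\infty\le\delta_0,\qquad|\lambda|\le\delta_0,\qquad\text{all jumps have size at most }\delta_0 .
\end{equation}
Under this assumption, the next four lemmas show that the three quantities are $o(1)$ on $[0,t_1]$, including a possible jump at $t_1$. Here $o(1)$ tends to zero as $\eps\to0$, uniformly in $t_1$, $\rho$, the medium and the solution.

\begin{lemma}[The front]\label{lem:A}
The jumps of $\theta$ can be chosen to be $o(1)$, in such a way that $|U-U^0-(\phi(\theta),0)|\le o(1)E_{\rm f}^2$.
\end{lemma}

\begin{proof}
Write $(v,z)=U-U^0-(\phi(\theta),0)$ and $E=E_{\rm f}^2$. On each step we have
\[
v_t=Av+bg'(\phi)v-bz+f,\qquad z_t=\rho r(\phi+v-\gamma z),
\]
with $|f|\le Cv^2+C(\eps+|u^0|)(\phi+|v|)$. The function $v$ is bounded, and $|v|\le2\delta_0+C\rho E$ by \eqref{eq:inner} and \eqref{eq:boot}. Hence $\|f\|_E\le C\delta_0\|v\|_E+o(1)$.

Let $y_n$ be the value of $\|v\|_E+\|z\|_E$ at $t=nL$, so that $y_0=o(1)$. Gronwall's inequality bounds this norm by $C_Ly_n+o(1)$ during the step. As long as $y_n\le1$, the growth of the weight gives
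\[
\|z(t)\|_E\le e^{-2\eta(t-nL)}y_n+o(1).
\]
At the end of the step, Proposition \ref{prop:step}(ii) provides an $\ell$ with $|\ell|\le C_Ly_n+o(1)$ and
\[
\|v-\ell\phi_t\|_E+\|z\|_E\le\big(CLe^{-\min\{\nu_1,2\eta\}L}+C_L\delta_0\big)y_n+o(1)\le\tfrac14y_n+o(1).
\]
We let $\theta$ jump by $\ell$. This multiplies $E$ by $e^{2\eta\ell}$ and replaces $v$ by $v-\ell\phi_t+O(\ell^2)E$. Thus $y_{n+1}\le\frac12y_n+o(1)$ while $y_n$ is small, and induction gives $y_n=o(1)$.
\end{proof}

In Lemmas \ref{lem:B} and \ref{lem:D} we use the continuous phases, whose derivatives lie in $[\frac12,2]$. Both lemmas involve an arbitrary $R'\ge R$. The $o(1)$ terms may depend on $R'$, but the constants $C$ do not.

\begin{lemma}[The plateau]\label{lem:B}
In the region where $\xi_{\rm f}\ge R'$ and $\xi_{\rm b}\le-R$ we have
\[
|U-U_+(\rho\xi_{\rm f})|\le Ce^{-\eta R'}+CE_{\rm b}+o(1).
\]
In addition, $\|w-w_+(s_*+\lambda)\|_{E_{\rm c}}=o(1)$.
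\end{lemma}

\begin{proof}
In this region both $u$ and $u_+(\rho\xi_{\rm f})$ lie in the right component of $\mathcal S$. Using (A4) and $\theta'=1+o(1)$, we see that $(v,z)=U-U_+(\rho\xi_{\rm f})$ satisfies
\begin{equation}\label{eq:outer}
v_t=Av+\beta v-bz+o(1),\qquad z_t=\rho\big[v-\gamma_0z+o(1)\big],\qquad\beta\le-2\nu .
\end{equation}
So $(|v|,|z|)$ is a subsolution of the cooperative system
\[
v_t=Av-2\nu v+\Lambda^2z+e,\qquad z_t=\rho(v+e)
\]
for some $e=o(1)$. Set $N=2\Lambda^2/\nu$ and $\Psi=c_1e^{4N\rho\xi_{\rm f}}+c_2E_{\rm b}$, with $c_1\ge e$ and $c_2\ge0$. For small $\rho$ we have $\Psi_t\ge2N\rho\Psi$ and $|A\Psi|\le\nu\Psi$. Hence $(N\Psi,\Psi)$ is a supersolution.

We take $c_1=Ce^{-\eta R'}+o(1)$ and $c_2=C$. The supersolution then dominates on the boundary near $\xi_{\rm f}=R'$ by Lemma \ref{lem:A}, on the boundary near $\xi_{\rm b}=-R$ by boundedness, and at $t=0$ by the assumption on $U(0)$. Since $\rho\xi_{\rm f}$ is bounded in the region, the first claim follows.

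Consider a point $(t,x)$ with $|\xi_{\rm b}|\le R'$. At time $t-4R'$ this site had $\xi_{\rm b}\le-R'$, and $|w_t|\le C\rho$. The first claim therefore gives $|w-w_+(s_*+\lambda)|\le Ce^{-\eta R'}+o(1)$. For $t<4R'$ we use the initial condition instead. Where $|\xi_{\rm b}|\ge R'$ the weight supplies the factor $Ce^{-\eta R'}$. The second claim follows because $R'$ is arbitrary.
\end{proof}

\begin{lemma}[The back]\label{lem:C}
The jumps of $\sigma$ can be chosen to be $o(1)$, in such a way that $\lambda=o(1)$ and $\|U-(u_*-\phi(\sigma),w_*)\|_{E_{\rm c}}=o(1)$.
\end{lemma}

\begin{proof}
Write $v=u-u_*+\phi(\sigma)$ and $y_n=\|v(nL)\|_{E_{\rm c}}$. By \eqref{eq:inner} we have $y_0=o(1)$ and $|v|\le C\delta_0+C\rho E_{\rm c}$. The symmetry \eqref{eq:sym}, Lemma \ref{lem:B} and $w_+'(s_*)=\kappa$ show that on each step
\[
v_t=Av+bg'(\phi(\sigma))v-\kappa\lambda_nb+f,\qquad\|f\|_{E_{\rm c}}\le C\delta_0\big(\|v\|_{E_{\rm c}}+|\lambda_n|\big)+o(1).
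\]
We apply all three parts of Proposition \ref{prop:step}. At the end of the step this gives
\[
\|v-\ell\phi_t\|_{E_{\rm c}}\le\tfrac14y_n+C|\lambda_n|+o(1),\qquad|\ell+\Theta_n\lambda_n|\le C(y_n+|\lambda_n|)+o(1),
\]
with $L/C\le\Theta_n\le CL$. These constants $C$ do not depend on $L$, because the contribution $C_L\delta_0(y_n+|\lambda_n|)$ of $f$ is controlled by the choice of $\delta_0$.

We let $\sigma$ jump by $-\ell$. As $|\ell|\le C_L\delta_0$ is small, we obtain
\[
y_{n+1}\le\tfrac12y_n+C|\lambda_n|+o(1),\qquad\lambda_{n+1}=\lambda_n+\rho\big(\ell+o(1)\big).
\]
In particular $\lambda_{n+1}-\lambda_n=o(1)$, so induction yields $y_n\le2C|\lambda_n|+o(1)$. For large $L$ we conclude that
\[
|\lambda_{n+1}|\le(1-\rho\Theta_n+C\rho)|\lambda_n|+\rho\,o(1)\le(1-\rho)|\lambda_n|+\rho\,o(1).
\]
Hence $\lambda_n=o(1)$, and the same then holds for $y_n$ and $\ell$. Gronwall's inequality covers the interior of the steps, and Lemma \ref{lem:B} covers $w$.
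\end{proof}

\begin{lemma}[The tail]\label{lem:D}
For $\xi_{\rm b}\ge R'$ we have $|U-U_-(\rho\xi_{\rm b})|\le\big(Ce^{-\eta R'}+o(1)\big)e^{C\rho\xi_{\rm b}}$. In addition, the second bound in \eqref{eq:tail} holds.
\end{lemma}

\begin{proof}
Since $\sigma'=1+o(1)$, the difference $U-U_-(\rho\xi_{\rm b})$ satisfies \eqref{eq:outer} in this region. We argue as in Lemma \ref{lem:B} with $\Psi=c_1e^{4N\rho\xi_{\rm b}}$, using Lemma \ref{lem:C} on the boundary.

Next, take $E=\eps e^{-\mu_0\rho t}+e^{-\mu_0\rho\xi_{\rm b}/2}$, so that $|\oU|\le CE$ and $\|U(0)\|_E\le C$. The function $U$ solves \eqref{eq:rest} with $|f|\le Cu^2\le C\delta_0|u|+CE$. For small $\delta_0$, Proposition \ref{prop:rest} gives $|U|\le CE$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trap}]
We divide $\X$ at $\xi_{\rm f}=R'$, $\xi_{\rm b}=\pm R'$ and $\xi_{\rm b}=s_1/\rho$. Lemmas \ref{lem:A}--\ref{lem:D} describe $U$ on the five pieces, and $\oU$ obeys the same estimates. Hence
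\[
\|U-\oU\|_\infty\le Ce^{-\mu_0s_1/2}+Ce^{Cs_1}e^{-\eta R'}+o(1).
\]
Choosing first $s_1$ and then $R'$ large shows that $\|U-\oU\|_\infty=o(1)$. All bounds in \eqref{eq:boot} are thus strictly improved for small $\eps$, and by continuity they hold for all $t\ge0$. Lemma \ref{lem:A} and \eqref{eq:inner} provide the factor $E_{\rm f}^2$ in \eqref{eq:trap}. Passing to the continuous phases changes $\oU$ by at most $o(1)\min\{1,E_{\rm f}^2\}$.
\end{proof}

\section{Transfer of contraction properties}\label{sec:lin}

Here we lift the scalar contraction in Proposition \ref{prop:step} to the full system. The outcome is that every trapped solution is exponentially stable.

\begin{proposition}\label{prop:local}
There are $\eps_1>0$ and $0<\mu\le\mu_0/2$ so that the following holds in every $\eps_1$-medium and for all $0<\rho\le\eps_1$. Let $U$ and $\widetilde U$ solve \eqref{eq:fhn}, with $U(0)\in\Tl_{\eps_1}$ and $d:=\|\widetilde U(0)-U(t_0)\|_\infty\le1/C_\rho$ for some $t_0\ge2$. Then there is an $|\alpha|\le C_\rho d$ with
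\[
\|\widetilde U(t)-U(t_0+t+\alpha)\|_\infty\le C_\rho e^{-\mu\rho t}d\qquad\text{for }t\ge0 .
\]
\end{proposition}

\subsection{Strategy}

The linearization of \eqref{eq:fhn} around $U$ is
\begin{equation}\label{eq:lin}
v_t=Av+\beta v-bz,\qquad z_t=\rho r(v-\gamma z),\qquad\beta=b\,g_u(u;a).
\end{equation}
One solution is the time derivative $\dot U=(\dot u,\dot w)$. Our main task is to show that every solution approaches a multiple of it.

\begin{proposition}\label{prop:lin}
Let $U$ be as in Proposition \ref{prop:local}, and let $V$ solve \eqref{eq:lin} with $\|V(t_0)\|_\infty\le1$ for some $t_0\ge1$. Then there is an $|\alpha|\le C_\rho$ so that $\|V(t)-\alpha\dot U(t)\|_\infty\le C_\rho e^{-2\mu\rho(t-t_0)}$ for $t\ge t_0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Choose $\tau=\tau(\rho)\ge1$ with $C_\rho e^{-2\mu\rho\tau}\le\frac12e^{-\mu\rho\tau}$. The time-$\tau$ map differs from its linearization by $O(d^2)$, and $\ddot U$ is bounded. For small $d$, Proposition \ref{prop:lin} hence gives an $|\alpha_1|\le C_\rho d$ with
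\[
\|\widetilde U(\tau)-U(t_0+\tau+\alpha_1)\|_\infty\le e^{-\mu\rho\tau}d .
\]
We iterate this estimate and sum the shifts.
\end{proof}

We now prepare the proof of Proposition \ref{prop:lin}. We shift time so that $t_0=0$, and let $o(1)$ refer to the limit $\eps_1\to0$. Thus \eqref{eq:trap} holds with $U^0=0$ and $\delta=o(1)$. Together with \eqref{eq:inner} and the interpolation in (A3), this yields
\begin{equation}\label{eq:dots}
\begin{array}{lcl}
\|\dot u-\phi_t(\theta)\|_{E_{\rm f}}=o(1),&\quad&|\dot w|\le C\rho\min\{1,E_{\rm f}\},\\[0.1cm]
\|\dot u+\phi_t(\sigma)\|_{E_{\rm c}}=o(1),&&\|\rho^{-1}\dot w-\kappa+\phi(\sigma)\|_{E_{\rm c}}=o(1).
\end{array}
\end{equation}
In particular, $-C\le\dot u\le-1/C$ for $|\xi_{\rm b}|\le R$.

By \eqref{eq:stable} we can write $(\beta+2\nu)_+=\chi_{\rm f}+\chi_{\rm b}$, where the two terms are supported in $|\xi_{\rm f}|\le R$ and $|\xi_{\rm b}|\le R$. On an interval of fixed length, both phases differ by $o(1)$ from linear functions of slope one. Proposition \ref{prop:step}, with $R+1$ in place of $R$, therefore applies to the potential $\beta-\chi_{\rm b}$ and the front $\phi(\theta)$. Since $g'(u_*-\phi)=g'(\phi)$, it also applies to $\beta-\chi_{\rm f}$ and $\phi(\sigma)$. The ratio $\Gamma=E_{\rm f}/E_{\rm b}=e^{\eta(s_*+\lambda)/\rho}$ does not depend on $x$, and changes by a factor $1+o(1)$ on such an interval.

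We split $V=V^0+V^1$, where $V^0$ solves \eqref{eq:rest} with $f=0$ and $V^0(0)=V(0)$. Proposition \ref{prop:rest} gives $\|V^0(t)\|_\infty\le Ce^{-\mu_0\rho t}$. The remainder $V^1$ vanishes at $t=0$ and solves \eqref{eq:lin} with the extra term $f^0=(\beta+ba)v^0$ in the first equation. Since $|\beta+ba|\le C|u|\le CE_{\rm f}$, there is a constant $D=D(\rho)$ with
\[
\|f^0(t)\|_{E_{\rm b}}\le De^{-\mu_0\rho t}.
\]

Next we remove the motion of the front. We fix a large $L$ and write
\[
Y=(v,z)=V^1-\alpha(t)\dot U,\qquad\alpha(t)=\alpha_n\ \text{ on }[nL,(n+1)L).
\]
Here $\alpha_0=0$, and $\alpha_{n+1}-\alpha_n$ is the value of $v/\phi_t(\theta)$ just before time $(n+1)L$, at a point with $|\xi_{\rm f}|\le R$. The remaining displacement of the back is measured by
\[
B(t)=\sup_{|\xi_{\rm b}|\le R}|v/\dot u| .
\]
Gronwall's inequality and \eqref{eq:dots} give the crude bound
\begin{equation}\label{eq:crude}
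B(t)+\|Y(t)\|_{E_{\rm b}}\le Ce^{Ct}D .
\end{equation}
For $t_1>0$ and $0<\mu\le\mu_0/2$ we finally define
\[
M(t)=M_0e^{-2\mu\rho t},\qquad M_0=\rho^{-2}D+\sup_{t\le t_1}e^{2\mu\rho t}B(t).
\]
On $[0,t_1]$ we thus have $B\le M$ and $\|f^0\|_{E_{\rm b}}\le\rho^2M$. On an interval of fixed length, $M$ changes by a factor $1+o(1)$. We will show that $B\le(1-\rho)M$ if $\mu$ is small, which bounds $M_0$. All times below lie in $[0,t_1]$, and the constants do not depend on $t_1$, $\mu$ or $\rho$.

\subsection{Proof of Proposition \ref{prop:lin}}

The first lemma states that the back has little influence on the region ahead of it.

\begin{lemma}\label{lem:ahead}
We have $\|Y\|_{E_{\rm b}}\le CM$ and $\|z\|_{E_{\rm b}}\le C\rho M$. The jumps of $\alpha$ have size at most $C\Gamma^{-1}M$.
\end{lemma}

\begin{proof}
Set $y_n=\|Y(nL)\|_{E_{\rm b}}$. During the step we have $\|Y\|_{E_{\rm b}}\le C_L(y_n+M)$, and hence
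\[
\|z(t)\|_{E_{\rm b}}\le e^{-\eta(t-nL)/2}y_n+o(1)(y_n+M).
\]
We write the first equation as
\[
v_t=Av+(\beta-\chi_{\rm b})v-bz+(\chi_{\rm b}v+f^0),\qquad\|\chi_{\rm b}v+f^0\|_{E_{\rm b}}\le CM .
\]
We apply Proposition \ref{prop:step}(ii) with the weight $E_{\rm f}$ and multiply by $\Gamma$. By \eqref{eq:dots} we may replace $(\phi_t,0)$ by $\dot U$ in the result. For large $L$ this gives $y_{n+1}\le\frac12y_n+CM(nL)$. We now fix $L$. Since $y_0=0$, we obtain $\|Y\|_{E_{\rm b}}\le CM$. The jumps of $\alpha$ are then bounded by $C\|v\|_{E_{\rm f}}\le C\Gamma^{-1}M$.

At a fixed site, $|z|$ starts at zero and grows at a rate of at most $C\rho ME_{\rm b}$. Its jumps are at most $C\Gamma^{-1}M|\dot w|\le C\rho ME_{\rm b}$. Since $ME_{\rm b}$ grows in time at an exponential rate of at least $\eta/4$, summation gives $|z|\le C\rho ME_{\rm b}$.
\end{proof}

Let $\zeta(s)$ be the value of $v/\dot u$ at time $s$ at a point with $|\xi_{\rm b}|\le R$, so that $|\zeta|\le M$. The function
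\[
(v^s,z^s)(t)=V^1(t)-\big(\alpha(s)+\zeta(s)\big)\dot U(t)
\]
has no jumps and solves the same forced system as $V^1$. For $|t-s|$ in any fixed range, Lemma \ref{lem:ahead} gives
\begin{equation}\label{eq:frozen}
(v^s,z^s)(t)=Y(t)-\big(\zeta(s)+O(\rho^2M)\big)\dot U(t).
\end{equation}
On the support of $\chi_{\rm f}$ we have $|v^s|\le CM$ and $E_{\rm c}\ge\Gamma/C$. It follows that
\begin{equation}\label{eq:back}
v^s_t=Av^s+(\beta-\chi_{\rm f})v^s-bz^s+f^s,\qquad\|z^s\|_{E_{\rm c}}\le C\rho M,\qquad\|f^s\|_{E_{\rm c}}\le C\rho^2M .
\end{equation}
The constants in \eqref{eq:frozen} and \eqref{eq:back} do not depend on the range, provided that $\eps_1$ is small in terms of it. We now show that near the back the perturbation is a pure time shift, up to $O(\rho M)$.

\begin{lemma}\label{lem:shape}
We have $\|v^s(s)\|_{E_{\rm c}}\le C\rho M$. For any fixed $L'$ and $|t-s|\le L'$ we have $\|v^s(t)\|_{E_{\rm c}}\le C_{L'}\rho M$.
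\end{lemma}

\begin{proof}
The quantity $d(s)=\|v^s(s)\|_{E_{\rm c}}$ is comparable to $\inf_\tau\|v(s)-\tau\dot u(s)\|_{E_{\rm c}}$. We apply Proposition \ref{prop:step}(i)--(ii) to \eqref{eq:back} on $[s,s+L_1]$, and use \eqref{eq:dots} to replace $\phi_t(\sigma)$ by $-\dot u$. For a large fixed $L_1$ this gives $d(s+L_1)\le\frac12d(s)+C\rho M(s)$. For $s\le L_1$ we have $d(s)\le C\rho^2M$ by \eqref{eq:crude}. The first claim follows.

For $t\ge s$ the second claim follows from Proposition \ref{prop:step}(i). Evaluating it at the point that defines $\zeta(t)$ shows that $\alpha+\zeta$ changes by at most $C_{L'}\rho M$ between $s$ and $t$. Exchanging the roles of $s$ and $t$ then covers $t\le s$.
\end{proof}

The next lemma is the key step. It identifies the leading term of $z^s$, which has a restoring sign.

\begin{lemma}\label{lem:key}
If $\mu$ and $\eps_1$ are sufficiently small, then $B\le(1-\rho)M$ on $[0,t_1]$.
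\end{lemma}

\begin{proof}
Fix a large $L_2$. For $t\le2L_2$ the claim follows from \eqref{eq:crude}, since $D\le\rho^2M_0$. For $t\ge2L_2$ we set $s=t-L_2$ and $s_-=t-2L_2$, and consider times $t'\in[s,t]$.

The equation for $z^s$, Lemma \ref{lem:shape} and \eqref{eq:frozen} show that
\[
z^s(t')=z(s_-)-\zeta(s)\dot w(s_-)+o(1)\rho ME_{\rm c}(t').
\]
Both $|z(s_-)|/(\rho M)$ and $\phi(\sigma(s_-))$ are bounded by $CE_{\rm b}(s_-)\le Ce^{-\eta L_2/2}E_{\rm c}(t')$. The last estimate in \eqref{eq:dots} therefore gives
\[
\|z^s(t')+\rho\kappa\zeta(s)\|_{E_{\rm c}}\le\big(Ce^{-\eta L_2/2}+o(1)\big)\rho M\le\rho M/L_2 .
\]

On $[s,t]$ the forcing in \eqref{eq:back} is thus $\rho\kappa\zeta(s)b$, plus a term whose $E_{\rm c}$-norm has integral at most $C\rho M$. The initial value $v^s(s)$ also has norm at most $C\rho M$. Proposition \ref{prop:step}(i) and (iii) now show that at time $t$ and for $|\xi_{\rm b}|\le R$ we have
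\[
|v^s-\rho\zeta(s)\Theta|\le C\rho M,\qquad L_2/C\le\Theta(x)\le CL_2,
\]
with $C$ independent of $L_2$. Since $\dot u$ is negative there, \eqref{eq:frozen} yields
\[
\Big|\frac v{\dot u}\Big|\le|\zeta(s)|\Big(1-\frac{\rho\,\Theta}{|\dot u|}\Big)+C\rho M\le\Big(1-\frac{\rho L_2}C+C\rho\Big)M(s).
\]
We choose $L_2$ so large that the last factor in brackets is at most $1-2\rho$, and then take $2\mu L_2\le1$. This gives $B(t)\le(1-2\rho)e^\rho M(t)\le(1-\rho)M(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Lemma \ref{lem:key} gives $M_0\le\rho^{-2}D+(1-\rho)M_0$. Hence $M_0\le\rho^{-3}D$ for every $t_1$. By Lemma \ref{lem:ahead}, $\alpha(t)$ converges at the rate $2\mu\rho$ to a limit $|\alpha|\le C_\rho$. The solution $W=V-\alpha\dot U$ of \eqref{eq:lin} then satisfies
\[
|W|\le C_\rho e^{-2\mu\rho t}(1+E_{\rm b}).
\]
It also solves \eqref{eq:rest}, with $|f|\le C|u||W|$. Given $e>0$, we can choose $s_1$ and $\eps_1$ so that $C|u|\le e$ for $\rho\xi_{\rm b}\ge s_1$. Elsewhere $E_{\rm b}\le e^{\eta s_1/\rho}$, so that $|f|\le e|W|+C_\rho e^{-2\mu\rho t}$ everywhere. For small $e$, Proposition \ref{prop:rest} with $E=e^{-2\mu\rho t}$ gives the result.
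\end{proof}

\section{Existence and stability of travelling pulses}\label{sec:ex}

We obtain the pulse as a limit of trapped solutions that start further and further to the left. Let $2\delta_*$ be the value of $\eps$ that Proposition \ref{prop:trap} assigns to $\delta=\eps_1$. We work in a $2\delta_*$-medium with $\rho\le2\delta_*$.

\begin{lemma}\label{lem:sync}
If two solutions start in the same set $\T_{2\delta_*}(\theta_0)$, then there is an $|\alpha|\le C_\rho$ with
\[
\|U^1(t)-U^2(t+\alpha)\|_\infty\le C_\rho e^{-\mu\rho t}\qquad\text{for }t\ge|\alpha| .
\]
\end{lemma}

\begin{proof}
The asserted relation is symmetric and transitive, up to an increase of $C_\rho$. By Proposition \ref{prop:local} and continuous dependence, there is a $d_\rho>0$ so that it holds whenever one initial state lies in $\Tl_{\eps_1}$ and the other is within distance $d_\rho$ of it.

Any states in $\Tl_{\eps_1}(\theta)$ and $\Tl_{\eps_1}(\theta')$ are joined inside $\Tl_{\eps_1}$ by a path of length at most $C(|\theta-\theta'|+\rho^{-1})$. Indeed, we can shrink both remainders $U-\oU$ to zero and interpolate the phases linearly. We cut this path into pieces of length $d_\rho$. This establishes the relation for such states when $|\theta-\theta'|\le C_\rho$.

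Finally, we apply Proposition \ref{prop:trap} to each $U^i$, with $U^0(0)=U^i(0)-\oU$. After a time $C_\rho$ we have $\|U^0\|_\infty\le d_\rho$. So $U^i$ is then within distance $d_\rho$ of a set $\Tl_{\eps_1}(\theta)$ with $|\theta-\theta_0|\le2C_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Choose $\eps$ for the given $\delta$ by Proposition \ref{prop:trap}. Let $U^n$ be the solution that starts at $\oU(-n,-n-s_*/\rho)$. By \eqref{eq:front}, \eqref{eq:trap} and \eqref{eq:dots}, its first component is below $\frac14$ for $\xi_{\rm f}\le-K$, is above $\frac34$ at $\xi_{\rm f}=K$, and has $\dot u\ge1/C$ in between. Every site far enough ahead therefore fires transversally. For large $n$ we translate time so that $U^n$ fires at $x=0$ at $t=0$. It is then defined for $t\ge-n/2$.

For $n'>n$ the front phase of $U^{n'}$ passes through $-n$. Lemma \ref{lem:sync} hence provides an $\alpha$ with
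\[
\|U^n(t)-U^{n'}(t+\alpha)\|_\infty\le C_\rho e^{-\mu\rho n/4}\qquad\text{for }t\ge-n/4 .
\]
These two solutions are within distance $\frac18$ from a time $C_\rho$ after the start of $U^n$, and before that neither has fired at $x=0$. Transversality thus gives $|\alpha|\le C_\rho e^{-\mu\rho n/4}$.

It follows that $U^n$ converges, uniformly on every half-line $[t_0,\infty)$, to an entire solution $P$. The phases are uniformly Lipschitz and bounded at $t=0$, so they converge along a subsequence. In the limit, \eqref{eq:trap} gives $P(t)\in\Tl_\delta(\theta(t))$ and $|P|\le CE_{\rm f}^2$, while \eqref{eq:tail} gives $|P|\le Ce^{-\mu_0\rho\xi_{\rm b}/2}$. This proves (i).

Let $\widetilde P$ be an entire solution in $\T_{\delta_*}$. The phase of $P$ takes every real value, so Lemma \ref{lem:sync} applies to $\widetilde P(-n)$ and a suitable state of $P$. We find shifts $\alpha_n$ with
\[
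\sup_{t\ge-n/2}\|\widetilde P(t)-P(t+\alpha_n)\|_\infty\to0 .
\]
These shifts are bounded, because $\widetilde P(0)\ne0$ while $P(t)\to0$ pointwise as $|t|\to\infty$. A convergent subsequence gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
For $d\le1/C_\rho$ we apply Proposition \ref{prop:local}, using $P(t_0-2)\in\Tl_{\eps_1}$. For $1/C_\rho\le d\le\delta_*$ we have $U(0)\in\T_{2\delta_*}(\theta(t_0))$. We then apply Lemma \ref{lem:sync} and increase $C_\rho$.
\end{proof}

\section{The speed of propagation}\label{sec:speed}

Theorem \ref{thm:speed} follows from the fact that the pulse only feels the nearby part of the medium. Consider two $\eps$-media $\omega$ and $\widetilde\omega$, with any choice of fronts $(\phi,T)$ and $(\widetilde\phi,\widetilde T)$. Let $P$ and $\widetilde P$ be the associated pulses, normalized to fire at $x=0$ at time zero.

\begin{lemma}\label{lem:locality}
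Let $\eps$ be small. There is a $c_\rho>0$ so that $|\omega-\widetilde\omega|\le e^{-N}$ on $[-N,N]$ implies
\[
\sup_{|t|\le c_\rho N}\|P(t)-\widetilde P(t)\|_\infty+|t_{\rm f}(1)-\widetilde t_{\rm f}(1)|\le C_\rho e^{-c_\rho N}.
\]
\end{lemma}

\begin{proof}
We may assume that $T(0)=\widetilde T(0)=0$ and that $N$ is large in terms of $\rho$. Call a quantity \emph{negligible} if it is at most $C_\rho e^{-c_\rho N}$ for some $c_\rho>0$.

For $|t|\le N/(4K)$, the functions $\widetilde\phi$ and $\widetilde P$ solve \eqref{eq:nag} and \eqref{eq:fhn} in the medium $\omega$ up to negligible errors. Indeed, the coefficients are close for $|x|\le N-1$, while elsewhere both functions are negligibly close to constant equilibria. On the cable, $k'-\widetilde k'$ is controlled by interpolation, and the spatial derivatives of the solutions are controlled by (A3) and the equations.

Take a small $c_1>0$ and solve \eqref{eq:nag} in the medium $\omega$, starting from $\widetilde\phi$ at time $-c_1N$. By Gronwall's inequality this solution is negligibly close to $\widetilde\phi$ for $|t|\le c_1N$. Proposition \ref{prop:phi}(iii) applies to it with a uniform $H$. So there is an $\alpha$ for which $\|\widetilde\phi(t)-\phi(t+\alpha)\|_\infty$ is negligible for $|t|\le c_1N/2$. By \eqref{eq:front} we obtain $|\widetilde T+\alpha-T|\le C$ wherever $|\widetilde T|\le c_1N/4$.

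For $|\theta|\le c_1N/8$ and $|\lambda|\le\delta_*$, the singular pulse of $\widetilde\omega$ with phases $(\theta,\sigma)$ thus differs from $\oU(\theta+\alpha,\sigma+\alpha)$ by at most $C\rho$ plus a negligible term. For $|t|\le c_1N/20$ it follows that $\widetilde P(t)$ lies in the set $\T_{2\delta_*}$ of the medium $\omega$.

Now take $c_2=c_2(\rho)>0$ small and solve \eqref{eq:fhn} in the medium $\omega$, starting from $\widetilde P$ at time $-c_2N$. Gronwall's inequality and Lemma \ref{lem:sync} show that $\widetilde P$ is negligibly close to a time translate of $P$ for $|t|\le c_2N/2$. At the start of this interval both pulses are far to the left of the origin, by \eqref{eq:pulse}. Since they fire transversally at $x=0$ and $x=1$, the time shift and the difference of the firing times are negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
Taking $\widetilde\omega=\omega$ and $N\to\infty$ shows that $P$ does not depend on the choice of $(\phi,T)$. The pulse of the medium $\omega(\cdot+y)$ is therefore $P(t+t_{\rm f}(y),x+y)$. Writing $\tau(\omega)=t_{\rm f}(1)$, we obtain
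\[
Y_j:=t_{\rm f}(j+1)-t_{\rm f}(j)=\tau\big(\omega(\cdot+j)\big).
\]
We also have $|\theta(t_{\rm f}(x))-T(x)|\le K$. Hence $t_{\rm f}$ has bounded oscillation on unit intervals, and all limit points of $t_{\rm f}(x)/x$ lie in $[1/(2K),2K]$. This proves (i), with $c=N/t_{\rm f}(N)$.

By Lemma \ref{lem:locality}, the bounded function $\tau$ is uniformly continuous with respect to locally uniform convergence. If $\omega$ is almost periodic, then so is the sequence $Y_j$, which therefore has a mean. In the ergodic case we apply Birkhoff's theorem, which gives $c^{-1}=\mathbb E\,\tau$. This proves (ii).

For (iii) we use the martingale approximation of Gordin \cite{Gor}. Let $\mathbb E_i$ denote integration over the variables $\omega(i')$ with $i'>i$, and set $D_{ij}=\mathbb E_iY_j-\mathbb E_{i-1}Y_j$. Lemma \ref{lem:locality} gives $|D_{ij}|\le C_\rho e^{-c_\rho|i-j|}$ and $Y_j-c^{-1}=\sum_iD_{ij}$. The sums $D_i=\sum_jD_{ij}$ are bounded, stationary and ergodic martingale differences. For every medium in the support we have
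\[
\Big|t_{\rm f}(n)-n/c-\sum_{i=0}^{n-1}D_i\Big|\le C_\rho .
\]
For such differences, $n^{-1/2}\sum_{i=0}^{n-1}D_i$ converges in law to a centred Gaussian with variance $\mathbb ED_0^2$ \cite{Bil}. If this variance is zero, then the continuous functions $D_i$ vanish on the support, and $t_{\rm f}(n)-n/c$ is bounded there.
\end{proof}

\end{document}
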